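\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Nbar}{\overline{\mathbb{N}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\E}{\mathfrak{E}}
\newcommand{\Sys}{\mathbb{A}}
\newcommand{\Lip}{\mathsf{L}}
\newcommand{\TLip}{\mathsf{T}}
\newcommand{\Hil}{\mathscr{H}}
\newcommand{\St}{\mathscr{S}}
\newcommand{\sa}{\mathfrak{sa}}
\newcommand{\mk}{\mathsf{mk}}
\newcommand{\mkD}{\mathrm{mkD}}
\newcommand{\cov}{\mathsf{\Lambda}^{\mathrm{cov}}}
\newcommand{\ISO}{\mathsf{ISO}}
\newcommand{\Iso}{\mathsf{Iso}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Haus}{Haus}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
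\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Isometry groups and covariant bridge builders]{Isometry groups, covariant bridge builders and Hausdorff limits of Lipschitz balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the theorems of Bassi, Conti, Farsi and Latr\'emoli\`ere on the compactness of isometry groups of metric spectral triples and on the convergence of their actions along inductive limits. The main one characterizes convergence for the covariant propinquity by covariant bridge builders. We obtain the graph of a bridge builder from a single application of Blaschke's selection theorem, and we need no equicontinuity of the actions in either direction. The necessity half of the characterization is false as originally stated. We prove it with three amendments, and show by examples that none of them can be omitted.
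\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A spectral triple defines a distance on the state space of its C*-algebra \cite{Connes}. When this distance induces the weak* topology, the triple is called metric, and it yields a quantum compact metric space in the sense of Rieffel \cite{Rieffel98,Rieffel04}. Latr\'emoli\`ere's propinquity \cite{LatQ,LatD} is a Gromov--Hausdorff distance between such spaces, and its covariant version $\cov$ \cite{LatC} also compares group actions on them.

Two groups act naturally on a metric spectral triple: the group $\ISO$ of automorphisms which preserve the quantum metric, and Park's group $\Iso$ \cite{Park} of automorphisms implemented by unitaries commuting with the Dirac operator. Bassi, Conti, Farsi and Latr\'emoli\`ere \cite{BCFL} studied both, and the purpose of this paper is to simplify the proofs of the three theorems announced in their introduction. Our numbering and comments refer to the arXiv versions of \cite{BCFL} and \cite{FLP}. The first theorem concerns compactness.

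\begin{theorem*}[Theorems \ref{thm:bilip} and \ref{thm:smalliso}]
For a quantum compact metric space $(\A,\Lip)$ and $K\geq1$, the set of $K$-bi-Lipschitz automorphisms and the group $\ISO(\A,\Lip)$ are compact for the Monge--Kantorovich metric. So is the group $\Iso$ of a metric spectral triple.
\end{theorem*}

Now let $\Sys_n=(\A_n,\Lip_n,G_n,\alpha_n)$, for $n\in\N\cup\{\infty\}$, be quantum compact metric spaces with isometric group actions, where $\A_\infty$ is the inductive limit of the $\A_n$. For trivial groups, Farsi, Latr\'emoli\`ere and Packer \cite{FLP} described the convergence of $\Sys_n$ to $\Sys_\infty$ by certain automorphisms of $\A_\infty$, called bridge builders. The main theorem of \cite{BCFL}, made of its Theorems 3.14 and 3.15, is a covariant form of this result. Its covariant bridge builders are defined relative to a choice of approximate isomorphisms, or iso-isos, between $G_\infty$ and the $G_n$.

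\begin{theorem*}[Theorems \ref{thm:sufficient} and \ref{thm:necessary}]
If there is a covariant bridge builder, then $\cov(\Sys_\infty,\Sys_n)\to0$.

Conversely, suppose that $\cov(\Sys_\infty,\Sys_n)\to0$, that $\frac1M\Lip_n\leq\Lip_\infty\leq M\Lip_n$ on $\dom\Lip_n$ for some $M>0$ and all $n$, and that the domains $\dom\Lip_n$ increase. Then a subsequence has a covariant bridge builder, relative to the iso-isos which witness the convergence.
\end{theorem*}

The converse differs from \cite[Theorem 3.15]{BCFL} in three respects: we pass to a subsequence, the iso-isos are not prescribed in advance, and the domains are nested. The first two changes are made in the proof given in \cite{BCFL}, though not in its statement. The third is automatic if the comparison of the seminorms is read on all self-adjoint elements of $\A_n$; without it, we still obtain everything but the surjectivity of the bridge builder. The original statement cannot be proved: Section \ref{sec:examples} shows that the converse fails if any one of these changes is undone.

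The third theorem is the application to isometry groups \cite[Theorem 3.21]{BCFL}. We obtain it with a rate, and without requiring the isometries to commute with a bridge builder. Write $B_n$ for the unit ball of $\Lip_n$.

\begin{theorem*}[Theorem \ref{thm:isoconv}]
The isometries of $(\A_\infty,\Lip_\infty)$ which restrict to isometries of every $(\A_n,\Lip_n)$ form a compact group. If $G_\infty$ is a closed subgroup, then the group $G_n$ of its restrictions to $\A_n$ is compact, and $\cov(\Sys_\infty,\Sys_n)\leq3\Haus(B_\infty,B_n)$. This bound tends to $0$ if some full quantum isometry is a bridge builder.
\end{theorem*}

The main simplification is in the converse. In \cite{BCFL}, it rests on \cite[Theorem 2.22]{FLP} and on the construction behind it, where the value of the bridge builder at each element is the limit of a sequence of target sets. We construct the whole graph at once. The Lipschitz ball of a tunnel projects to a convex relation $R_n$ between $B_\infty$ and $B_n$, which is almost isometric and almost invariant under the actions. A Hausdorff limit of these relations spans the graph of a $*$-morphism. Linearity comes from convexity, and the uniform estimates required of a bridge builder come directly from Hausdorff convergence.

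For sufficiency, we use a tunnel which does not involve the groups. In neither direction do we compose the two maps of an iso-iso, and so the equicontinuity assumption of \cite{BCFL} and its Lemma 3.13 are not needed. Compactness of $\Iso$ follows by projecting a closed subset of a product of compact groups. Beyond textbook analysis, we use only Rieffel's compactness criterion (Theorem \ref{thm:rieffel}) and Blaschke's theorem; no property of the propinquity is assumed other than its definition.

Several ingredients are borrowed. The proof of Theorem \ref{thm:bilip} is the Tychonoff form of the Arzel\`a--Ascoli argument, used for equicontinuous groups by Bellissard, Marcolli and Reihani \cite[Theorem 1]{BMR}; see also \cite[Proposition 6.6]{Rieffel04}. Lemma \ref{lem:bridge} is an instance of the bridge construction of \cite{Rieffel04,LatQ}, made covariant in \cite[Section 4]{LatC}. The fibers of $R_n$ are Latr\'emoli\`ere's target sets, and Lemma \ref{lem:tunnel} and our use of the Leibniz inequality adapt his estimates for them \cite{LatQ,LatD,LatC}. Comparing quantum metric spaces through the Hausdorff distance between Lipschitz balls is an idea of Li \cite{Li}, and taking Hausdorff limits of correspondences is a familiar device in metric geometry.

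\section{Compactness of the Isometry Groups}

\subsection{Isometries of a Quantum Compact Metric Space}

\begin{notation}
For a unital C*-algebra $\A$, we write $\sa(\A)$ for its self-adjoint part, $\St(\A)$ for its state space, and $\Re a=\frac{a+a^*}{2}$, $\Im a=\frac{a-a^*}{2i}$. Direct sums carry the maximum norm, and $\Haus$ is the Hausdorff distance for the norm. Seminorms take the value $\infty$ off their domains. Constants $\Omega\geq1$ and $\Omega'\geq0$ are fixed throughout.
\end{notation}

\begin{definition}\label{def:qcms}
A \emph{quantum compact metric space} $(\A,\Lip)$ consists of a unital C*-algebra and a seminorm on a dense subspace $\dom\Lip$ of $\sa(\A)$ such that:
\begin{enumerate}
\item the kernel of $\Lip$ is $\R1$, and $B_\Lip\coloneqq\{a:\Lip(a)\leq1\}$ is closed;
\item for $a,b\in\dom\Lip$, both $\Lip(\Re(ab))$ and $\Lip(\Im(ab))$ are at most
\[
\Omega\bigl(\|a\|\Lip(b)+\Lip(a)\|b\|\bigr)+\Omega'\Lip(a)\Lip(b);
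\]
\item $\mk_\Lip(\varphi,\psi)\coloneqq\sup_{a\in B_\Lip}|\varphi(a)-\psi(a)|$ metrizes the weak* topology of $\St(\A)$.
\end{enumerate}
A \emph{quantum isometry} $p:(\D,\TLip)\to(\A,\Lip)$ is a surjective $*$-morphism such that $\Lip(a)=\inf\{\TLip(d):p(d)=a\}$ for all $a\in\sa(\A)$. It is \emph{full} if it is bijective.
\end{definition}

\begin{theorem}[{\cite[Theorem 1.9]{Rieffel98}, \cite[Proposition 1.3]{OR}}]\label{thm:rieffel}
Let $\Lip$ be a seminorm with kernel $\R1$ on a dense subspace of $\sa(\A)$, and let $\mu\in\St(\A)$. Then $\mk_\Lip$ metrizes the weak* topology if and only if $\{a\in B_\Lip:\mu(a)=0\}$ is totally bounded.
\end{theorem}

In a quantum compact metric space, $B_\Lip$ is therefore the sum of $\R1$ and a compact set, and
\begin{equation}\label{eq:compact}
\{a\in\sa(\A):\Lip(a)\leq r,\ \|a\|\leq r\}\text{ is compact for every }r>0.
\end{equation}

The group $\Aut(\A)$ of $*$-automorphisms is a topological group for pointwise norm convergence. This topology is induced by the left invariant \emph{Monge--Kantorovich metric}
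\[
\mkD_\Lip(\alpha,\beta)\coloneqq\sup_{a\in B_\Lip}\|\alpha(a)-\beta(a)\|
\]
of \cite{LatE}. Indeed, $B_\Lip$ is total in $\A$, automorphisms fix the scalars, and pointwise convergence of isometries is uniform on compact sets.

\begin{definition}
For $K\geq1$, let $\Aut(\A,\Lip,K)$ be the set of $\alpha\in\Aut(\A)$ with $\frac1K\Lip\leq\Lip\circ\alpha\leq K\Lip$, that is, with $\alpha^{\pm1}(B_\Lip)\subseteq KB_\Lip$. The group of full quantum isometries is $\ISO(\A,\Lip)\coloneqq\Aut(\A,\Lip,1)$.
\end{definition}

\begin{theorem}\label{thm:bilip}
For every $K\geq1$, the set $\Aut(\A,\Lip,K)$ is compact for $\mkD_\Lip$. In particular, $\ISO(\A,\Lip)$ is a compact group.
\end{theorem}

\begin{proof}
Let $(\alpha_i)$ be a universal net in $\Aut(\A,\Lip,K)$. For $a\in B_\Lip$, the nets $(\alpha_i(a))$ and $(\alpha_i^{-1}(a))$ stay in a compact set by \eqref{eq:compact}, so they converge. As $B_\Lip$ is total and the $\alpha_i$ are linear isometries, $(\alpha_i)$ and $(\alpha_i^{-1})$ converge pointwise on $\A$ to isometric $*$-morphisms $\alpha$ and $\beta$. For $a\in\A$,
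\[
\|\alpha(\beta(a))-a\|=\lim_i\|\alpha_i(\beta(a))-a\|=\lim_i\|\beta(a)-\alpha_i^{-1}(a)\|=0.
\]
So $\alpha$ is an automorphism with inverse $\beta$. Both map $B_\Lip$ into the closed set $KB_\Lip$.
\end{proof}

\subsection{Isometries of a Spectral Triple}

Let $\A$ be a unital C*-algebra of operators on a Hilbert space $\Hil$, and let $D$ be a self-adjoint operator with compact resolvent. Set $\Lip_D(a)\coloneqq\|[D,a]\|$ for those $a\in\sa(\A)$ which preserve $\dom D$ and have bounded commutator with $D$. We call $(\A,\Hil,D)$ a \emph{metric spectral triple} if $(\A,\Lip_D)$ is a quantum compact metric space.

\begin{definition}[\cite{Park}]
Let $\mathscr U$ be the group of unitaries $U$ on $\Hil$ with $U\dom D=\dom D$ and $[D,U]=0$. Then $\Iso(\A,\Hil,D)$ is the group of automorphisms of $\A$ of the form $a\mapsto UaU^*$ with $U\in\mathscr U$.
\end{definition}

\begin{theorem}\label{thm:smalliso}
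For a metric spectral triple, $\Iso(\A,\Hil,D)$ is a compact subgroup of $\ISO(\A,\Lip_D)$.
\end{theorem}

\begin{proof}
The inclusion holds because $[D,UaU^*]=U[D,a]U^*$. The space $\Hil$ is the orthogonal sum of the eigenspaces of $D$, which are finite dimensional. With the strong operator topology, $\mathscr U$ is the product of their unitary groups, so it is compact. The set
\[
\{(U,\alpha)\in\mathscr U\times\ISO(\A,\Lip_D):Ua=\alpha(a)U\text{ for all }a\in\A\}
\]
is closed, hence compact by Theorem \ref{thm:bilip}. Its second projection is $\Iso(\A,\Hil,D)$.
\end{proof}

\section{Covariant Convergence and Isometry Groups}

\subsection{Two Estimates for the Covariant Propinquity}

A \emph{system} $\Sys=(\A,\Lip,G,\alpha)$ is a quantum compact metric space with a strongly continuous action $\alpha$, by full quantum isometries, of a proper metric group $(G,\delta)$. Thus $\delta$ is left invariant, and the closed balls $G[r]$ of radius $r$ about the unit $e$ are compact. For indexed systems we write $B_j$ for $B_{\Lip_j}$. In this subsection, statements involving $j$ and $k$ are meant for both $(j,k)=(1,2)$ and $(j,k)=(2,1)$.

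\begin{definition}[\cite{LatC}]\label{def:cov}
Let $\Sys_1,\Sys_2$ be systems and $\varepsilon>0$. An \emph{$\varepsilon$-iso-iso} is a pair of maps $\varsigma_j:G_j\to G_k$ with $\varsigma_j(e)=e$ and
\[
\bigl|\delta_k(\varsigma_j(g)\varsigma_j(g'),h)-\delta_j(gg',\varsigma_k(h))\bigr|\leq\varepsilon
\qquad(g,g'\in G_j[1/\varepsilon],\ h\in G_k[1/\varepsilon]).
\]
An \emph{$\varepsilon$-tunnel} from $\Sys_1$ to $\Sys_2$ consists of an $\varepsilon$-iso-iso, a quantum compact metric space $(\D,\TLip)$ and quantum isometries $p_j:(\D,\TLip)\to(\A_j,\Lip_j)$ such that:
\begin{itemize}
\item[(E)] for each $\varphi\in\St(\D)$ there is $\psi\in\St(\A_k)$ with $\mk_\TLip(\varphi,\psi\circ p_k)\leq\varepsilon$;
\item[(R)] for each $\varphi\in\St(\A_j)$ there is $\psi\in\St(\A_k)$ with
\[
\mk_\TLip\bigl(\varphi\circ\alpha_j^g\circ p_j,\ \psi\circ\alpha_k^{\varsigma_j(g)}\circ p_k\bigr)\leq\varepsilon
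\qquad(g\in G_j[1/\varepsilon]).
\]
\end{itemize}
The \emph{covariant propinquity} $\cov(\Sys_1,\Sys_2)$ is the smaller of $\frac{\sqrt2}{2}$ and the infimum of the $\varepsilon$ for which an $\varepsilon$-tunnel exists.
\end{definition}

In the language of \cite{LatC}, (E) and (R) bound the extent and the reach by $\varepsilon$. These are defined there with infima over $\psi$, which are attained by weak* compactness and lower semicontinuity.

Our first lemma constructs a tunnel from norm estimates.

\begin{lemma}\label{lem:bridge}
Let $\Sys_1,\Sys_2$ be systems whose algebras are C*-subalgebras of a unital C*-algebra $\E$, containing its unit. Let $(\varsigma_1,\varsigma_2)$ be an $\varepsilon$-iso-iso and $\eta>0$. Suppose that for each $a\in B_j$ there is $b\in B_k$ with
\begin{equation}\label{eq:close}
\|\alpha_j^g(a)-\alpha_k^{\varsigma_j(g)}(b)\|\leq\eta\qquad(g\in G_j[1/\varepsilon]).
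\end{equation}
Then $\cov(\Sys_1,\Sys_2)\leq\max\{\varepsilon,3\eta\}$.
\end{lemma}

\begin{proof}
Let $\D=\A_1\oplus\A_2$, with coordinate maps $p_1,p_2$, and set
\[
\TLip(a_1,a_2)\coloneqq\max\bigl\{\Lip_1(a_1),\ \Lip_2(a_2),\ \eta^{-1}\|a_1-a_2\|\bigr\}.
\]
This seminorm is densely defined and satisfies Definition \ref{def:qcms}(1). Condition (2) follows from the same condition for $\Lip_1,\Lip_2$ and from
\[
\|a_1b_1-a_2b_2\|\leq\|a_1\|\,\|b_1-b_2\|+\|a_1-a_2\|\,\|b_2\|.
\]
For (3), fix $\mu\in\St(\A_1)$. On the set of $(a_1,a_2)\in B_\TLip$ with $\mu(a_1)=0$, the norm $\|a_1\|$ is bounded and $\|a_2\|\leq\|a_1\|+\eta$. This set is thus totally bounded by \eqref{eq:compact}, and Theorem \ref{thm:rieffel} applies. By \eqref{eq:close} with $g=e$, we have $p_j(B_\TLip)=B_j$, so $p_j$ is a quantum isometry.

A state of $\D$ has the form $(a_1,a_2)\mapsto t\varphi_1(a_1)+(1-t)\varphi_2(a_2)$, with $t\in[0,1]$ and states $\varphi_1,\varphi_2$ which we may extend to $\E$. On $B_\TLip$, it differs from $(t\varphi_1+(1-t)\varphi_2)(a_k)$ by at most $\|a_1-a_2\|\leq\eta$. This gives (E).

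Let $(a_1,a_2)\in B_\TLip$, and choose $b$ as in \eqref{eq:close} for $a=a_j$. Then $\|b-a_k\|\leq2\eta$. As automorphisms preserve the norm,
\[
\|\alpha_j^g(a_j)-\alpha_k^{\varsigma_j(g)}(a_k)\|\leq3\eta\qquad(g\in G_j[1/\varepsilon]).
\]
So (R) holds, with bound $3\eta$, if $\psi$ is the restriction to $\A_k$ of a state of $\E$ extending $\varphi$. The conditions of Definition \ref{def:cov} weaken as $\varepsilon$ grows, so we have built a $\max\{\varepsilon,3\eta\}$-tunnel.
\end{proof}

Our second lemma extracts norm estimates from a tunnel.

\begin{lemma}\label{lem:tunnel}
Given an $\varepsilon$-tunnel, let $R\coloneqq\{(p_1(d),p_2(d)):d\in B_\TLip\}$. Then:
\begin{enumerate}
\item $\|p_j(d)\|\leq\|d\|\leq\|p_k(d)\|+\varepsilon\TLip(d)$ for all $d\in\dom\TLip$;
\item the two projections of $R$ are $B_1$ and $B_2$;
\item if $(a_1,a_2)\in R$, $g_j\in G_j[1/\varepsilon]$ and $g_k=\varsigma_j(g_j)$, then $(\alpha_1^{g_1}(a_1),\alpha_2^{g_2}(a_2))$ is within $2\varepsilon$ of $R$.
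\end{enumerate}
\end{lemma}

\begin{proof}
(1) The map $p_j$ is contractive, and (E) gives $|\varphi(d)|\leq\|p_k(d)\|+\varepsilon\TLip(d)$ for every $\varphi\in\St(\D)$.

(2) By the definition of a quantum isometry, $p_j(B_\TLip)\subseteq B_j$, and each $a\in B_j$ has lifts $d_m$ with $\TLip(d_m)\leq1+\frac1m$. These are bounded by (1), so by \eqref{eq:compact} they have a cluster point, which is a lift of $a$ in $B_\TLip$.

(3) Write $(a_1,a_2)=(p_1(d),p_2(d))$ with $d\in B_\TLip$. Since $\alpha_k^{g_k}(a_k)\in B_k$, there is $d'\in B_\TLip$ with $p_k(d')=\alpha_k^{g_k}(a_k)$. Given $\varphi\in\St(\A_j)$, take $\psi$ from (R). Testing (R) at $g_j$ on $d$, and at $e$ on $d'$, gives
\[
|\varphi(\alpha_j^{g_j}(a_j))-\psi(p_k(d'))|\leq\varepsilon,
\qquad
|\varphi(p_j(d'))-\psi(p_k(d'))|\leq\varepsilon.
\]
As $\varphi$ is arbitrary, $\|\alpha_j^{g_j}(a_j)-p_j(d')\|\leq2\varepsilon$. So $(p_1(d'),p_2(d'))$ is the required point of $R$.
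\end{proof}

\subsection{Bridge Builders}

\begin{hypothesis}\label{hyp}
For $n\in\Nbar\coloneqq\N\cup\{\infty\}$, we are given a system $\Sys_n=(\A_n,\Lip_n,G_n,\alpha_n)$. The algebras $\A_0\subseteq\A_1\subseteq\cdots$ are C*-subalgebras of $\A_\infty$ which contain its unit and have dense union.
\end{hypothesis}

\begin{definition}\label{def:bb}
Assume Hypothesis \ref{hyp}, and let $f_n:G_\infty\to G_n$ and $\xi_n:G_n\to G_\infty$ form $\varepsilon_n$-iso-isos, with $\varepsilon_n\to0$. A \emph{covariant bridge embedding} is an injective unital $*$-morphism $\pi:\A_\infty\to\A_\infty$ such that, for each $\eta>0$ and all large $n$:
\begin{enumerate}
\item for each $a\in B_\infty$ there is $b\in B_n$ with
\[
\|\pi(\alpha_\infty^g(a))-\alpha_n^{f_n(g)}(b)\|\leq\eta\qquad(g\in G_\infty[1/\varepsilon_n]);
\]
\item for each $b\in B_n$ there is $a\in B_\infty$ with
\[
\|\pi(\alpha_\infty^{\xi_n(h)}(a))-\alpha_n^h(b)\|\leq\eta\qquad(h\in G_n[1/\varepsilon_n]).
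\]
\end{enumerate}
If $\pi$ is also onto, it is a \emph{covariant bridge builder}. A \emph{bridge builder} is the case of trivial groups: an automorphism $\pi$ with $\Haus(\pi(B_\infty),B_n)\to0$.
\end{definition}

\begin{remark}
By homogeneity, these are the bridge builders of \cite[Definitions 3.10 and 3.12]{BCFL}. The bounds there have the form $<\eta\Lip(a)$, which must be read as $\leq\eta\Lip(a)$ for scalar $a$. We have dropped the equicontinuity clause of \cite[Hypothesis 3.11]{BCFL}.
\end{remark}

\begin{theorem}\label{thm:sufficient}
Assume Hypothesis \ref{hyp}. If there is a covariant bridge embedding, and in particular if there is a covariant bridge builder, then $\cov(\Sys_\infty,\Sys_n)\to0$.
\end{theorem}

\begin{proof}
Transport $\Sys_\infty$ to the subalgebra $\pi(\A_\infty)$ of $\E\coloneqq\A_\infty$. For each $\eta>0$, Lemma \ref{lem:bridge} gives $\cov(\Sys_\infty,\Sys_n)\leq\max\{\varepsilon_n,3\eta\}$ for all large $n$.
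\end{proof}

\begin{theorem}\label{thm:necessary}
Assume Hypothesis \ref{hyp}, and let $M>0$ be such that $\Lip_\infty\leq M\Lip_n$ on $\dom\Lip_n$ for all $n$. Suppose that $\cov(\Sys_\infty,\Sys_n)\to0$, and choose, for large $n$, any $\varepsilon_n$-tunnels from $\Sys_\infty$ to $\Sys_n$ with $\varepsilon_n\to0$. Then a subsequence has a covariant bridge embedding $\pi$, relative to the iso-isos $(f_n,\xi_n)$ of these tunnels. If moreover
\begin{equation}\label{eq:nested}
\Lip_n\leq M\Lip_\infty\text{ on }\dom\Lip_n
\quad\text{and}\quad
\dom\Lip_n\subseteq\dom\Lip_{n+1}\qquad(n\in\N),
\end{equation}
then $\pi$ is a covariant bridge builder.
\end{theorem}

\begin{proof}
Let $(\D_n,\TLip_n)$ be the $n$-th tunnel, and let $P_n:\D_n\to\A_\infty\oplus\A_n\subseteq\A_\infty\oplus\A_\infty$ be the $*$-morphism formed by its two quantum isometries. The relation $R_n\coloneqq P_n(B_{\TLip_n})$ is convex, stable under $x\mapsto-x$, and invariant under translation by $\R(1,1)$.

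\emph{The limit relation.} Fix $\mu\in\St(\A_\infty)$ and let $R_n^0\coloneqq\{(a,b)\in R_n:\mu(a)=0\}$, so that $R_n=R_n^0+\R(1,1)$. For $(a,b)\in R_n^0$, the element $a$ lies in the compact set $B_\infty\cap\ker\mu$, while $\Lip_\infty(b)\leq M$ and $\|b\|\leq\|a\|+\varepsilon_n$ by Lemma \ref{lem:tunnel}. By \eqref{eq:compact}, all the $R_n^0$ lie in one compact set. Blaschke's theorem \cite[Theorem 7.3.8]{BBI} states that the nonempty closed subsets of a compact metric space form a compact space for the Hausdorff distance. So, along a subsequence to which we now restrict, the closures of the $R_n^0$ converge to a compact set $R^0$. The set $R\coloneqq R^0+\R(1,1)$ is closed, and
\[
\rho_n\coloneqq\Haus(R_n,R)\longrightarrow0.
\]
Hence $R$ is the set of limits of convergent sequences $x_n\in R_n$.

It follows that $R$ is convex and $R=-R$, so $\Gamma\coloneqq\bigcup_{t>0}tR$ is a real vector space. By Lemma \ref{lem:tunnel}(1), $\|a\|=\|b\|$ for all $(a,b)\in\Gamma$. By Lemma \ref{lem:tunnel}(2), each $R_n^0$ has first projection $B_\infty\cap\ker\mu$, and so does the compact limit $R^0$. Thus $\Gamma$ is the graph of a linear isometry $\pi:\dom\Lip_\infty\to\sa(\A_\infty)$ with $\pi(1)=1$.

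\emph{Multiplicativity.} Let $x,y\in R$, say $x=\lim P_n(c_n)$ and $y=\lim P_n(d_n)$ with $c_n,d_n\in B_{\TLip_n}$. These two sequences are bounded by Lemma \ref{lem:tunnel}(1). By the Leibniz inequality, there is $C>0$ such that $\Re(c_nd_n)$ and $\Im(c_nd_n)$ lie in $CB_{\TLip_n}$ for all $n$. Applying $P_n$ and taking limits gives $\Re(xy),\Im(xy)\in CR$. So $\pi$ preserves the real and imaginary parts of products. Extended by continuity and complex linearity, it is an injective unital $*$-morphism of $\A_\infty$.

\emph{Covariance.} The function $(a,b)\mapsto\|\pi(a)-b\|$ is $2$-Lipschitz and vanishes on $R$. By Lemma \ref{lem:tunnel}(3), every $(a,b)\in R_n$ therefore satisfies
\begin{equation}\label{eq:final}
\|\pi(\alpha_\infty^g(a))-\alpha_n^h(b)\|\leq2\rho_n+4\varepsilon_n,
\end{equation}
both when $g\in G_\infty[1/\varepsilon_n]$ and $h=f_n(g)$, and when $h\in G_n[1/\varepsilon_n]$ and $g=\xi_n(h)$. Since $R_n$ projects onto $B_\infty$ and onto $B_n$, this gives both conditions of Definition \ref{def:bb}.

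\emph{Surjectivity.} Assume \eqref{eq:nested}, and let $m\in\N$ and $b\in M^{-2}B_m$. For $n\geq m$ we have $b\in\dom\Lip_n$ and $\Lip_n(b)\leq M\Lip_\infty(b)\leq M^2\Lip_m(b)\leq1$. By \eqref{eq:final} with $g$ and $h$ the units, $b$ is at distance zero from the closed subspace $\pi(\A_\infty)$. These elements $b$ form a total subset of $\A_\infty$, so $\pi$ is onto.
\end{proof}

\begin{corollary}
Assume Hypothesis \ref{hyp}, with $\Lip_\infty\leq M\Lip_n$ on $\dom\Lip_n$ for all $n$. Then $\cov(\Sys_\infty,\Sys_n)\to0$ if and only if every subsequence has a further subsequence with a covariant bridge embedding, relative to some iso-isos. Under \eqref{eq:nested}, ``embedding'' may be replaced by ``builder''.
\end{corollary}

\begin{proof}
Apply Theorems \ref{thm:sufficient} and \ref{thm:necessary} to subsequences.
\end{proof}

\subsection{Convergence of Groups of Isometries}

Let $(\A_n,\Lip_n)_{n\in\Nbar}$ be as in Hypothesis \ref{hyp}. For $\pi\in\Aut(\A_\infty)$, let $\ISO(\A_\infty,\Lip_\infty|\pi)$ be the group of those $g\in\ISO(\A_\infty,\Lip_\infty)$ which commute with $\pi$ and restrict to an element of $\ISO(\A_n,\Lip_n)$ for every $n$. Subgroups of $\ISO(\A_n,\Lip_n)$ carry the metric $\delta_n\coloneqq\mkD_{\Lip_n}$ and their natural action on $\A_n$.

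\begin{theorem}\label{thm:isoconv}
For every $\pi\in\Aut(\A_\infty)$, the group $\ISO(\A_\infty,\Lip_\infty|\pi)$ is a compact subgroup of $\ISO(\A_\infty,\Lip_\infty|\id)$. If $G_\infty$ is a closed subgroup of the latter, then $G_n\coloneqq\{g|_{\A_n}:g\in G_\infty\}$ is a compact group, and the resulting systems satisfy
\[
\cov(\Sys_\infty,\Sys_n)\leq3\Haus(B_\infty,B_n).
\]
If some full quantum isometry of $(\A_\infty,\Lip_\infty)$ is a bridge builder, the right side tends to $0$.
\end{theorem}

\begin{proof}
Inside the compact group $\ISO(\A_\infty,\Lip_\infty)$, the subgroup $\ISO(\A_\infty,\Lip_\infty|\pi)$ is defined by the closed conditions $g\circ\pi=\pi\circ g$ and $g^{\pm1}(B_n)\subseteq B_n$ for all $n$. Restriction is a continuous surjective group morphism $f:G_\infty\to G_n$, so $G_n$ is compact. Let $\xi$ be any section of $f$ with $\xi(\id)=\id$.

Let $\eta>\Haus(B_\infty,B_n)$. For $u,v\in G_\infty$, the numbers $\delta_\infty(u,v)$ and $\delta_n(f(u),f(v))$ are the suprema of the $2$-Lipschitz function $x\mapsto\|u(x)-v(x)\|$ over $B_\infty$ and over $B_n$. They therefore differ by at most $2\eta$. Taking $(u,v)=(gg',\xi(h))$ and $(u,v)=(\xi(h)\xi(h'),g)$ shows that $(f,\xi)$ is a $2\eta$-iso-iso.

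For $a\in\A_\infty$ and $b\in\A_n$, we have $\|g(a)-f(g)(b)\|=\|a-b\|$ for every $g\in G_\infty$, including $g=\xi(h)$. So \eqref{eq:close} holds in both directions, and Lemma \ref{lem:bridge} gives $\cov(\Sys_\infty,\Sys_n)\leq3\eta$. The last assertion holds because a full quantum isometry maps $B_\infty$ onto itself.
\end{proof}

\section{Examples}\label{sec:examples}

We now justify the three amendments to \cite[Theorem 3.15]{BCFL}. In each example, $\A_n=\A_\infty$ for all $n$, and $\frac12\Lip_n\leq\Lip_\infty\leq2\Lip_n$ on $\dom\Lip_n$. All the groups are one finite group with the discrete metric, so the equicontinuity required in \cite{BCFL} is automatic. Each $\Sys_n$ is equivariantly and fully isometric to $\Sys_\infty$, so $\cov(\Sys_\infty,\Sys_n)=0$ by Lemma \ref{lem:bridge}. Thus all the hypotheses of \cite[Theorem 3.15]{BCFL} hold.

\begin{example}[A subsequence is needed]
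Let $\A_\infty=\C^3$, with trivial groups, and $\Lip_\infty(x,y,z)=\max\{|x-y|,|y-z|\}$. Put $\Lip_n=\Lip_\infty$ for even $n$, and $\Lip_n(x,y,z)=\Lip_\infty(y,x,z)$ for odd $n$. A bridge builder $\pi$ for the whole sequence would place $\pi(B_\infty)$ at Hausdorff distance zero from both of the closed sets $B_0$ and $B_1$. This is impossible, as $(0,1,2)\in B_0\setminus B_1$.
\end{example}

\begin{example}[The iso-isos cannot be prescribed]
For all $n\in\Nbar$, let $\A_n=\C^2$ and $\Lip_n(x,y)=|x-y|$, and let $(i,j)\in(\Z/2\Z)^2$ act by $s^i$, where $s(x,y)=(y,x)$. The maps $f_n=\xi_n:(i,j)\mapsto(j,i)$ form an $\varepsilon$-iso-iso for every $\varepsilon>0$. Suppose that $\pi$ is a covariant bridge embedding relative to them, along some subsequence. For $a\in B_\infty$ and $\eta>0$, Definition \ref{def:bb}(1) at $g=(0,0)$ and $g=(0,1)$ gives $b$ with $\|\pi(a)-b\|\leq\eta$ and $\|\pi(a)-s(b)\|\leq\eta$. Hence $\|\pi(a)-s(\pi(a))\|\leq2\eta$ for all $\eta>0$. So $\pi$ takes only scalar values, which contradicts its injectivity.
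\end{example}

\begin{example}[A condition on the domains is needed]
Let $\A_\infty=C([0,1])$, with trivial groups and the usual Lipschitz seminorm $\Lip_\infty$. Choose dense open sets $E_n\subseteq[0,1]$ of Lebesgue measure $|E_n|=\frac12$ with $|E_n\cap[\frac12,1]|\to0$. For instance, start from a dense open set of measure at most $2^{-n-2}$ and add a suitable interval $(0,t)$ with $t\leq\frac12$. Then $\theta_n(x)\coloneqq2|E_n\cap[0,x]|$ is a homeomorphism of $[0,1]$, and we set
\[
\Lip_n(b)\coloneqq\Lip_\infty(b\circ\theta_n^{-1}).
\]

We claim that $\Lip_\infty=2\Lip_n$ on $\dom\Lip_n$. Let $b=u\circ\theta_n$ with $u$ Lipschitz. As $\theta_n$ is $2$-Lipschitz, $\Lip_\infty(b)\leq2\Lip_n(b)$. Almost everywhere off $E_n$ we have $\theta_n'=0$, and hence $b'=0$. So for $x<y$,
\[
|b(y)-b(x)|\leq\Lip_\infty(b)\,|E_n\cap[x,y]|=\tfrac12\Lip_\infty(b)\bigl(\theta_n(y)-\theta_n(x)\bigr),
\]
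which is the reverse inequality.

The oscillation on $[\frac12,1]$ of an element of $B_n$ is at most $2|E_n\cap[\frac12,1]|$, which tends to $0$. The range of any bridge embedding, along any subsequence, thus consists of functions constant on $[\frac12,1]$. So no subsequence has a bridge builder. Since the groups are trivial, a condition on the domains must also be understood in \cite[Theorem 2.22]{FLP}.
\end{example}

\end{document}
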